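# A short proof of local well-posedness for the derivative NLS in $M^{1/2}_{2,q}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guo, Ren and Wang that the derivative nonlinear Schrödinger equation is locally well-posed in $M^{1/2}_{2,q}(\mathbb R)$ for $2\le q<\infty$. Schur's test reduces both nonlinear estimates to the case where the output frequency lies in one unit interval. There they follow from a few pointwise inequalities and one bilinear estimate, proved by Cauchy–Schwarz.

## 1. Introduction

For $\mu\in\mathbb R$, consider
$$iu_t+u_{xx}=i\mu(|u|^2u)_x,\qquad u(0)=u_0,\qquad x\in\mathbb R.\tag{1}$$
Let $\Box_n$ be the Fourier projection to $I_n=[n-\frac12,n+\frac12)$, and put $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The modulation space $M=M^{1/2}_{2,q}$ has norm
$$\|f\|_M=\big\|\langle n\rangle^{1/2}\|\Box_nf\|_{L^2}\big\|_{\ell^q_n}.$$
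The gauge transform $v=\mathcal G_\mu u=\exp\big(-i\mu\int_{-\infty}^x|u|^2\big)u$ of [6] turns (1) into
$$iv_t+v_{xx}=N(v):=-i\mu v^2\bar v_x-\tfrac{\mu^2}{2}|v|^4v,\qquad v(0)=v_0.\tag{2}$$
We always understand (2) in Duhamel form.

A $U^2$ atom is an $L^2_x$-valued step function $\sum_k1_{[t_k,t_{k+1})}\phi_k$ with $-\infty<t_1<\dots<t_K\le\infty$ and $\sum\|\phi_k\|_2^2=1$. The norm $\|g\|_{U^2}$ is the infimum of $\sum|c_j|$ over all expansions $g=\sum c_j\alpha_j$ into atoms. The solution space $X^{1/2}_{q,\Delta}([0,T])$ of [4], which we call $\mathcal U_T$, has norm
$$\|v\|_{\mathcal U_T}=\big\|\langle n\rangle^{1/2}\|1_{[0,T)}e^{-it\partial_x^2}\Box_nv\|_{U^2}\big\|_{\ell^q_n}.$$

**Theorem 1.** *Let $2\le q<\infty$, $\mu\in\mathbb R$ and $R>0$. There is $T\in(0,1]$ with the following properties.*

*(i) For $\|v_0\|_M\le R$, equation (2) has exactly one solution in $C([0,T];M)\cap\mathcal U_T$. The map $v_0\mapsto v$ is Lipschitz into this space.*

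*(ii) For $\|u_0\|_M\le R$, equation (1) has exactly one distributional solution $u\in C([0,T];M)\cap L^4_{t,x}$ such that $\mathcal G_\mu u$ is a solution of (2) in $\mathcal U_T$. The map $u_0\mapsto u$ is Lipschitz into $C([0,T];M)$. For $u_0\in H^\infty$, it gives the unique solution of (1) in $C([0,T];H^2)$.*

The auxiliary norm is imposed on the gauged unknown. This is also the convention of [4], whose integral equation is that of (2), and of [2].

### Previous results

Takaoka [12] proved local well-posedness in $H^s$, $s\ge\frac12$. Grünrock [2] extended this to data with $\langle\xi\rangle^{1/2}\hat u_0\in L^q$, $2\le q<\infty$.

The result in the larger space $M$ is due to Guo, Ren and Wang [4]. Their proof uses $U^2$–$V^2$ duality and interpolation, a refined $L^4$ estimate from [3], and a frequency case analysis organized in fifteen tables. In the arXiv version, the quintic estimate is stated only for $q\ge4$, and continuity of the gauge transform is not discussed.

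Oh and Wang [10] treated mKdV in modulation spaces using $\ell^q$-summed Bourgain spaces, bilinear estimates and a dyadic case analysis. They remark, without details, that their method also applies to (1). Adams [1] treated the higher-order equations of the DNLS hierarchy in modulation spaces and proved that the gauge transform is bi-Lipschitz on suitable modulation spaces. Global well-posedness of (1) in $L^2$ is known by integrable methods [5], but that statement does not give persistence or Lipschitz dependence in $M$.

### What is new

The contribution is the proof of the nonlinear estimates in Sections 2 and 3. It rests on three observations.

1. After a pointwise majorization, each multilinear form is symmetric between the dual function and one input. Schur's test then does all of the $\ell^q$ summation.
2. When the dual function has frequencies in a unit interval, one pointwise inequality, (13), replaces the cubic case analysis. Another, (14), replaces the quintic one.
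3. The estimates hold with modulation exponent $b<\frac12$ on every factor. So we obtain existence in a space smaller than $\mathcal U_T$ and uniqueness in a larger one, without any $U^2$–$V^2$ theory.

The nonlinear estimates use no dyadic decomposition, no Strichartz or restriction theorem, and no interpolation. They cover all $2\le q<\infty$ at once. Apart from textbook inequalities, the only quoted results are (3) and (4) below, which concern functions of one variable.

Several ingredients are borrowed. The spaces are the Schrödinger version of those in [10]. The Cauchy–Schwarz method is that of Kenig, Ponce and Vega [8], and Schur's test is a familiar tool for such forms [13]. Comparing the cubic symbol with the resonance function goes back to [12, 2], and [2] also moves the quintic weights onto the lowest frequencies.

## 2. Notation and two lemmas

Fix
$$\varepsilon=\frac1{10q},\qquad\delta=\frac{\varepsilon}{100},\qquad b=\frac12-\delta,\qquad\theta=\frac12-10\delta=\frac12-\frac\varepsilon{10}.$$
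Implicit constants may depend on $q$ and $\mu$. Fix $\psi\in C_c^\infty(\mathbb R)$ with $\psi=1$ on $[-1,1]$. We use the Sobolev product rule on $\mathbb R$,
$$\|gh\|_{H^{c_1+c_2-1/2}}\lesssim\|g\|_{H^{c_1}}\|h\|_{H^{c_2}}\qquad(0<c_1,c_2<\tfrac12),\tag{3}$$
and the standard estimate [7, Lemma 2.1]
$$\Big\|\psi(t/T)\int_0^tg\Big\|_{H^c}\lesssim T^{1-b-c}\|g\|_{H^{-b}}\qquad(0\le c\le1-b,\ \ 0<T\le1).\tag{4}$$

For $u=u(t,x)$, let $\hat u(\zeta)$ be the space-time Fourier transform, where $\zeta=(\tau,\xi)$. Put $\sigma=\tau+\xi^2$, and use $\zeta_j,\sigma_j$ in the same way. Define
$$[u]_c(\xi)=\|\langle\sigma\rangle^c\hat u(\tau,\xi)\|_{L^2_\tau},\qquad\|u\|_{X^c_p}=\big\|\,\|[u]_c\|_{L^2(I_n)}\big\|_{\ell^p_n},\qquad X_p=X_p^b.$$
Up to a constant, $[u]_c(\xi)$ is the $H^c_t$ norm of $e^{it\xi^2}\mathcal F_xu(t,\xi)$. We call $u$ a *block* if $u=\Box_nu$ for some $n$. All $X_p$ norms of a block coincide.

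Let $J_a$ be the Fourier multiplier $\langle\xi-a\rangle$, let $J=J_0$, and set
$$\|v\|_{Z^c}=\|J^{1/2}v\|_{X^c_q}.$$
By Hölder's inequality, $J_a^{-\gamma}:X_r\to X_p$ is bounded uniformly in $a\in\mathbb R$ if $p\le r$ and $\gamma>\frac1p-\frac1r$. In particular, the following maps are uniformly bounded:
$$\begin{aligned}J_a^{-1}&:X_q\to X_1,&\qquad J_a^{3\varepsilon-1/2}&:X_q\to X_2,\\ J_a^{-1/2-\varepsilon}&:X_\infty\to X_2,& J_a^{-\varepsilon}&:X_\infty\to X_{20q}.\end{aligned}\tag{5}$$

Products will be controlled by
$$B(u,v)=\big\|\langle\xi-\eta\rangle^{-\theta}[u]_b(\xi)\,[v]_b(\eta)\big\|_{L^2_{\xi,\eta}}.$$
Since $\langle\eta-a\rangle\lesssim\langle\xi-a\rangle\langle\xi-\eta\rangle$, for $\kappa\ge0$ we have
$$B(u,J_a^\kappa v)\lesssim\|J_a^\kappa u\|_{X_2}\sup_\xi\|J_\xi^{\kappa-\theta}v\|_{X_2}.$$
Now $\theta>\frac12-\frac1{20q}$ and $\theta-2\varepsilon>\frac12-\frac1q$, so Hölder's inequality gives
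$$B(u,v)\lesssim\|u\|_{X_2}\|v\|_{X_{20q}},\qquad B(u,J_a^{2\varepsilon}v)\lesssim\|J_a^{2\varepsilon}u\|_{X_2}\|v\|_{X_q}.\tag{6}$$

In the rest of this section and the next, we assume that all Fourier transforms are bounded and compactly supported. The estimates extend to general functions by truncation. Put
$$S_{jk}=\langle\sigma_j\rangle+\langle\sigma_k\rangle+\langle\xi_j-\xi_k\rangle.$$

**Lemma 2.** *With $L^2=L^2(\mathbb R^2)$, and for either sign in (8),*
$$\|uv\|_{L^2}\lesssim B(u,v),\qquad\|wuv\|_{L^2}\lesssim\|w\|_{X_1}B(u,v),\tag{7}$$
$$\Big\|\int_{\zeta_1\pm\zeta_2=\zeta}S_{12}^\theta\,|\hat w(\zeta_1)\hat u(\zeta_2)|\,d\zeta_1\Big\|_{L^2_\zeta}\lesssim\|w\|_{X_1}\|u\|_{X_2}.\tag{8}$$

*Proof.* We prove the first estimate in a stronger form, with $b$ replaced in the definition of $B$ by $\beta=2b-\frac12=\frac12-2\delta$. By Cauchy–Schwarz in the convolution $\hat u*\hat v$, it suffices to bound
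$$A(\zeta)=\int_{\zeta_1+\zeta_2=\zeta}\langle\xi_1-\xi_2\rangle^{2\theta}\langle\sigma_1\rangle^{-2\beta}\langle\sigma_2\rangle^{-2\beta}\,d\tau_1d\xi_1$$
uniformly in $\zeta$. With $y=\xi_1-\xi_2$ and $\lambda=\tau+\xi^2/2$, we have $\sigma_1+\sigma_2=\lambda+y^2/2$. Integrate in $\tau_1$, and then substitute $z=y^2/2$ on $|y|\ge1$:
$$A\lesssim\int\langle y\rangle^{2\theta}\langle\lambda+y^2/2\rangle^{1-4\beta}dy\lesssim1+\int\langle z\rangle^{-10\delta}\langle\lambda+z\rangle^{-1+8\delta}dz.$$
The last integrand is at most $\langle z\rangle^{-1-2\delta}+\langle\lambda+z\rangle^{-1-2\delta}$, so $A\lesssim1$.

Next write $w=\int e^{i(x\xi-t\xi^2)}g_\xi(t)\,d\xi$. Then
$$|w(t,x)|\le\int|g_\xi(t)|\,d\xi,\qquad\int\|g_\xi\|_{H^{c_1}}d\xi\lesssim\|w\|_{X_1^{c_1}}.$$
By (3), we also have $[g_\xi u]_{c_1+c_2-1/2}\lesssim\|g_\xi\|_{H^{c_1}}[u]_{c_2}$ pointwise. Take $c_1=c_2=b$, apply the estimate just proved to $(g_\xi u)v$, and integrate in $\xi$. This gives the second estimate in (7).

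Take instead $\{c_1,c_2\}=\{b,b-\theta\}$, so that $c_1+c_2=\frac12+8\delta$. Integrating the resulting bound for $\|g_\xi u\|_{L^2}$ gives
$$\|wu\|_{L^2}\lesssim\|w\|_{X_1^{c_1}}\|u\|_{X_2^{c_2}}.\tag{9}$$

For (8) we may assume $\hat w,\hat u\ge0$ and, by the triangle inequality, $w=\Box_nw$. Then $S_{12}^\theta\lesssim\langle\sigma_1\rangle^\theta+\langle\sigma_2\rangle^\theta+\langle\xi_2-n\rangle^\theta$. Each term is a multiplier acting on a single factor. By Plancherel and $|f\bar g|=|fg|$, the left side of (8) is therefore at most a constant times
$$\|(\langle\sigma\rangle^\theta w)\,u\|_{L^2}+\|w\,(\langle\sigma\rangle^\theta u)\|_{L^2}+\|w\,J_n^\theta u\|_{L^2}.$$
Use (9) for the first two terms. For the third, use (7) and $B(w,J_n^\theta u)\lesssim\|w\|_{X_2}\|u\|_{X_2}$. ∎

**Lemma 3 (Schur's test).** *Let $L(u,v)=\iint k(\zeta,\zeta')|\hat u(\zeta)\hat v(\zeta')|\,d\zeta\,d\zeta'$ with $k\ge0$. Suppose that $L(u,v)\le C\|u\|_{X_\infty}\|v\|_{X_\infty}$ whenever $u$ or $v$ is a block. Then $L(u,v)\le C\|u\|_{X_{q'}}\|v\|_{X_q}$ for all $u,v$.*

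*Proof.* Write $\Box_nu=a_ne_n$ and $\Box_lv=d_lf_l$, where $a_n,d_l>0$ and $e_n,f_l$ are blocks of norm one. Vanishing blocks are omitted. Put $L_{nl}=L(e_n,f_l)$. Then $\sum_lL_{nl}=L(e_n,\sum_lf_l)\le C$, and likewise $\sum_nL_{nl}\le C$. By Hölder's inequality,
$$\sum_{n,l}L_{nl}a_nd_l\le\Big(\sum_{n,l}L_{nl}a_n^{q'}\Big)^{1/q'}\Big(\sum_{n,l}L_{nl}d_l^q\Big)^{1/q}\le C\|a\|_{\ell^{q'}}\|d\|_{\ell^q}.\qquad∎$$

## 3. The nonlinear estimates

**Proposition 4.** *We have*
$$\|v_1v_2\partial_x\bar v_3\|_{Z^{-b}}\lesssim\prod_{j=1}^3\|v_j\|_{Z^b},\qquad\|v_1\bar v_2v_3\bar v_4v_5\|_{Z^{-b}}\lesssim\prod_{j=1}^5\|v_j\|_{Z^b}.$$
*Both estimates hold with absolute values inside the convolution integrals.*

In both proofs we put $u_j=J^{1/2}v_j$ and test against $u_0\in X_{q'}$. The norms depend only on $|\hat u_j|$, so we assume $\hat u_j\ge0$.

### The cubic estimate

For a symbol $m\ge0$, let
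$$\Lambda[m]=\int_{\zeta_0+\zeta_3=\zeta_1+\zeta_2}m\prod_{j=0}^3\hat u_j(\zeta_j),\qquad\text{and put}\quad m_3=\Big(\frac{\langle\xi_0\rangle\langle\xi_3\rangle}{\langle\xi_1\rangle\langle\xi_2\rangle}\Big)^{1/2}.$$
We must show $\Lambda[m_3]\lesssim\|u_0\|_{X_{q'}}\prod_{j=1}^3\|u_j\|_{X_q}$. The form is symmetric under $0\leftrightarrow3$ and under $1\leftrightarrow2$. By Lemma 3, applied to the pair $(u_0,u_3)$, it suffices to prove $\Lambda[m_3]\lesssim1$ when
$$u_0=\Box_nu_0,\qquad\|u_0\|_{X_1}=\|u_1\|_{X_q}=\|u_2\|_{X_q}=\|u_3\|_{X_\infty}=1.$$

Split the indices into any two pairs $(j,k)$ and $(j',k')$. The constraint then reads $\zeta_j\pm\zeta_k=\pm(\zeta_{j'}\pm\zeta_{k'})$. Cauchy–Schwarz in this common variable and Lemma 2 give, for arbitrary functions,
$$\Lambda[S_{jk}^\theta]\lesssim\|u_j\|_{X_1}\|u_k\|_{X_2}\,B(u_{j'},u_{k'}),\tag{10}$$
$$\Lambda[S_{jk}^\theta S_{j'k'}^\theta]\lesssim\|u_j\|_{X_1}\|u_k\|_{X_2}\|u_{j'}\|_{X_1}\|u_{k'}\|_{X_2}.\tag{11}$$

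**Step 1: pointwise bounds.** Put
$$y_1=\xi_1-\xi_0=\xi_3-\xi_2,\qquad y_2=\xi_2-\xi_0=\xi_3-\xi_1,\qquad P=\langle y_1\rangle\langle y_2\rangle.$$
Expanding gives the two identities
$$\sigma_0+\sigma_3-\sigma_1-\sigma_2=2y_1y_2,\qquad(\xi_0+i)(\xi_3+i)=(\xi_1+i)(\xi_2+i)-y_1y_2.$$
Since $P\le\langle y_1\rangle+\langle y_2\rangle+|y_1y_2|$, the first identity implies
$$P\lesssim S_{01}+S_{02}+S_{03},\qquad P^{3/2}\lesssim S_{02}S_{13}+S_{01}S_{23}.\tag{12}$$
To see the latter, suppose by symmetry that $|y_1|\le|y_2|$. Then $S_{02}$ and $S_{13}$ are both at least $\langle y_2\rangle\ge P^{1/2}$, and their sum is $\gtrsim P$.

Put $K_a=\langle\xi_1-a\rangle\langle\xi_2-a\rangle$. Taking moduli in the second identity gives $m_3\le1+(P/K_0)^{1/2}$. Hence
$$m_3\lesssim P^\theta K_n^{\varepsilon-1/2}+P^\theta K_0^{\varepsilon-1/2}+P^{3\theta/2}K_0^{-2}.\tag{13}$$
Indeed, $K_n\sim P$ because $\xi_0\in I_n$, so the first term is $\gtrsim1$. If $P\le K_0^{10}$, then $(P/K_0)^{1/2}$ is at most the second term. If $P>K_0^{10}$, it is at most $P^{13/20}K_0^{-2}$, and hence at most the third.

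**Step 2: the first two terms of (13).** Fix any $a\in\mathbb R$. Put $a'=2a-n$ and
$$E_1=\langle\xi_1-a\rangle,\qquad E_2=\langle\xi_2-a\rangle,\qquad E_3=\langle\xi_3-a'\rangle.$$
Since $\xi_3-a'=(\xi_1-a)+(\xi_2-a)+(n-\xi_0)$, we have $E_3\lesssim\max(E_1,E_2)$. By (12) and symmetry, it is enough to treat $S_{01}^\theta$ and $S_{03}^\theta$ in place of $P^\theta$.

For $S_{01}^\theta$, use $K_a^{\varepsilon-1/2}\lesssim(E_1E_2)^{2\varepsilon-1/2}E_3^{-\varepsilon}$. By (10), (6) and (5),
$$\Lambda[S_{01}^\theta K_a^{\varepsilon-1/2}]\lesssim\|J_a^{2\varepsilon-1/2}u_1\|_{X_2}\,B\big(J_a^{2\varepsilon-1/2}u_2,\,J_{a'}^{-\varepsilon}u_3\big)\lesssim1.$$

For $S_{03}^\theta$, we may restrict by symmetry to $E_1\le E_2$. There $K_a^{\varepsilon-1/2}\lesssim E_3^{-1/2-\varepsilon}E_1^{\varepsilon-1/2}E_2^{2\varepsilon}$. By the same three estimates, the contribution is
$$\lesssim\|J_{a'}^{-1/2-\varepsilon}u_3\|_{X_2}\,B\big(J_a^{\varepsilon-1/2}u_1,\,J_a^{2\varepsilon}u_2\big)\lesssim1.$$

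**Step 3: the last term of (13).** With $a=0$ we have $K_0^{-2}\lesssim(E_1E_2E_3)^{-1}$. By (12) and symmetry, it is enough to treat $S_{02}^\theta S_{13}^\theta$ in place of $P^{3\theta/2}$. By (11) and (5),
$$\Lambda[S_{02}^\theta S_{13}^\theta K_0^{-2}]\lesssim\|J^{-1}u_2\|_{X_2}\|J^{-1}u_1\|_{X_1}\|J_{-n}^{-1}u_3\|_{X_2}\lesssim1.$$
This proves the cubic estimate. ∎

### The quintic estimate

We must bound the integral of $m_5\prod_{j=0}^5\hat u_j(\zeta_j)$ over $\sum_j\iota_j\zeta_j=0$, where
$$m_5=\langle\xi_0\rangle^{1/2}\prod_{j=1}^5\langle\xi_j\rangle^{-1/2}.$$
We allow arbitrary signs $\iota_j=\pm1$, so after relabelling we may restrict to $|\xi_1|\ge\dots\ge|\xi_5|$. There $\langle\xi_0\rangle\lesssim\langle\xi_1\rangle$ and $\langle\xi_1\pm\xi_0\rangle\lesssim\langle\xi_2\rangle$, where $\pm$ is the sign of $\iota_0\iota_1$. Therefore
$$m_5\lesssim\langle\xi_1\pm\xi_0\rangle^{-\varepsilon}\langle\xi_2\rangle^{\varepsilon-1/2}\langle\xi_4\rangle^{-1/2}\langle\xi_5\rangle^{-1}.\tag{14}$$

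Replace $m_5$ by the right side, which is symmetric under $0\leftrightarrow1$, and drop the ordering. If $u_0=\Box_nu_0$, then Plancherel and Cauchy–Schwarz bound the integral by a constant times
$$\big\|u_0\cdot J^{\varepsilon-1/2}u_2\cdot J_{\mp n}^{-\varepsilon}u_1\big\|_{L^2}\ \big\|J^{-1}u_5\cdot J^{-1/2}u_4\cdot u_3\big\|_{L^2}.$$
By (5), the three factors of each product lie in $X_1$, $X_2$ and $X_{20q}$, in that order. So (7) and (6) give the bound
$$C\|u_0\|_{X_1}\|u_1\|_{X_\infty}\prod_{j=2}^5\|u_j\|_{X_q}.$$
The same holds with $u_0$ and $u_1$ exchanged. Lemma 3 finishes the proof. ∎

## 4. Proof of Theorem 1

The remaining steps are standard, and we include them for completeness.

### The gauged equation

Proposition 4 defines $N:Z^b\to Z^{-b}$ by convolution integrals that converge absolutely almost everywhere. For $\|v\|_{Z^b},\|w\|_{Z^b}\le\rho$ it gives
$$\begin{aligned}\|N(v)-N(w)\|_{Z^{-b}}&\lesssim(\rho^2+\rho^4)\|v-w\|_{Z^b},\\ \|J^2N(v)\|_{Z^{-b}}&\lesssim(\rho^2+\rho^4)\|J^2v\|_{Z^b}.\end{aligned}\tag{15}$$
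The second bound uses $\langle\xi_0\rangle^2\lesssim\sum_{j\ge1}\langle\xi_j\rangle^2$.

If $v$ has bounded spatial frequencies, then $v,v_x\in L^2\cap L^{10}(\mathbb R^2)$ by Sobolev embedding, and $N(v)$ is the pointwise expression. In general $N(v)=\lim_kN(\sum_{|n|\le k}\Box_nv)$, because $q<\infty$. So $N$ is local in time, and (2) makes sense in the space $Z^b_T$ of restrictions to $0<t<T$, with the quotient norm.

Define
$$\Psi v=\psi(t)e^{it\partial_x^2}v_0-i\psi(t/T)\int_0^te^{i(t-s)\partial_x^2}N(v)(s)\,ds.$$
Applying (4) for each $\xi$ gives
$$\|\Psi v\|_{Z^c}\le C\|v_0\|_M+CT^{1-b-c}\|N(v)\|_{Z^{-b}},\qquad c\in\{b,1-b\},\tag{16}$$
and the corresponding bound for differences.

For $c=b$, the power of $T$ is $2\delta>0$. Thus for small $T=T(R)$, the map $\Psi$ is a contraction on the ball of radius $2CR$ in $Z^b$, and its fixed point depends on $v_0$ in a Lipschitz way. Taking $c=1-b$ shows that $v_0\mapsto v$ is also Lipschitz into $Z^{1-b}$. This space embeds in $C(\mathbb R;M)$, since $1-b>\frac12$ and $q<\infty$.

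Uniqueness holds in all of $Z^b_T$. Indeed, any solution in this space is continuous in $M$, by (16). Suppose two solutions of norm at most $\rho$ agree at time $t_0$. By (15) and (16), the norm $d$ of their difference restricted to $(t_0,t_0+h)$ satisfies $d\lesssim h^{2\delta}(\rho^2+\rho^4)d$. Hence $d=0$ for small $h=h(\rho)$, and finitely many steps cover $[0,T]$.

### The space $\mathcal U_T$

Part (i) now follows from the continuous inclusions $Z_T^{1-b}\subset\mathcal U_T\subset Z^b_T$. These are obtained by applying the following known bounds (cf. [9]) to each $L^2_x$-valued function $g=e^{-it\partial_x^2}\Box_nv$:
$$\|1_{[0,T)}g\|_{H^b}\lesssim\|1_{[0,T)}g\|_{U^2}\lesssim\|g\|_{H^{1-b}}.$$
We recall their proof. Multiplication by $1_{[0,T)}$ maps an atom to a multiple, of size at most one, of an atom supported in $[0,1]$. Such an atom $\alpha$ satisfies $\|\alpha\|_{L^2}\le1$ and $\|\alpha(\cdot+h)-\alpha\|_{L^2}^2\le4\min(|h|,1)$. Since $0<b<\frac12$,
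$$\|\alpha\|_{H^b}^2\lesssim1+\int\min(|h|,1)\,|h|^{-1-2b}dh\lesssim1.$$
This gives the first bound.

For the second, let $g_j$ be the step function formed by averaging $g$ over the $2^j$ equal subintervals of $[0,1)$. Then
$$\|g-g_j\|_{L^2(0,1)}^2\le2^j\iint_{|t-s|<2^{-j}}\|g(t)-g(s)\|_2^2\,dt\,ds\lesssim2^{-2j(1-b)}\|g\|^2_{H^{1-b}}.$$
Hence
$$\|g_{j+1}-g_j\|_{U^2}\le2^{(j+1)/2}\|g_{j+1}-g_j\|_{L^2}\lesssim2^{-j\delta}\|g\|_{H^{1-b}}.$$
Also $\|g_0\|_{U^2}\le\|g\|_{L^2}$. Summing over $j$ proves the second bound, and with it part (i).

### The gauge transform

**Lemma 5** (cf. [1]). *The map $\mathcal G_\mu$ and its inverse $\mathcal G_{-\mu}$ are Lipschitz from bounded subsets of $M$ to $M$.*

*Proof.* Let $\|f\|_M,\|g\|_M\le1$ and $\varphi=\int_{-\infty}^xf\bar g$. By Hölder's inequality, $M\subset H^{2\varepsilon}$. Cauchy–Schwarz then gives $\|\varphi\|_\infty\lesssim1$ and $|\mathcal F(\varphi')(\xi)|\lesssim\langle\xi\rangle^{-2\varepsilon}$. Using a smooth partition of unity in frequency, we can therefore write $\varphi=\sum_k\varphi_k$, where $\varphi_k$ has frequencies in $[k-1,k+1]$ and $\|\varphi_k\|_\infty\lesssim\langle k\rangle^{-1-2\varepsilon}$.

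For $h\in M$, put $h_k=\langle k\rangle^{1/2}\|\Box_kh\|_2$. Since $\langle n\rangle^{1/2}\lesssim\langle k\rangle^{1/2}+\langle n-k\rangle^{1/2}$,
$$\langle n\rangle^{1/2}\|\Box_n(\varphi h)\|_2\lesssim\sum_k\langle n-k\rangle^{-1-2\varepsilon}h_k+\sum_k\langle n-k\rangle^{-1/2-2\varepsilon}\langle k\rangle^{-1/2}h_k.$$
Both sums have $\ell^q$ norm $\lesssim\|h\|_M$, by the inequalities of Young and Hölder. For the second, use $\ell^{p_1}*\ell^{p_2}\subset\ell^q$ with $\frac1{p_1}=\frac12+\varepsilon$ and $\frac1{p_2}=\frac12-\varepsilon+\frac1q$.

Let $Q(f)$ denote multiplication by $\int_{-\infty}^x|f|^2$. We have shown that $Q$ is a bounded quadratic map from $M$ to the Banach algebra of bounded operators on $M$. The lemma follows from $\mathcal G_\mu f=e^{-i\mu Q(f)}f$. ∎

### The original equation

Given $u_0$, let $v$ solve (2) with $v_0=\mathcal G_\mu u_0$, and put $u=\mathcal G_{-\mu}v$. By (i) and Lemma 5, after decreasing $T=T(R)$, this defines a Lipschitz map $u_0\mapsto u\in C([0,T];M)$. Uniqueness in the class stated in (ii) follows from (i). It remains to verify (1) and the assertion about smooth data.

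First let $u_0\in H^\infty$, so that $v_0\in H^\infty$. By (15) and (16), for $T$ small in terms of $R$ only, $\Psi$ preserves the closed subset of the ball on which $\|J^2v\|_{Z^b}\le2C\|J^2v_0\|_M$. Hence $J^2v\in Z^{1-b}$, and $v\in C_tH^2\cap C^1_tL^2$.

For any $v$ in the latter class, put $\varphi=\int_{-\infty}^x|v|^2$ and $u=e^{i\mu\varphi}v$. Differentiation gives
$$e^{-i\mu\varphi}\big(iu_t+u_{xx}-i\mu(|u|^2u)_x\big)=iv_t+v_{xx}-N(v)-\mu Wv,$$
where the real function $W=\varphi_t+2\operatorname{Im}(\bar vv_x)+\frac\mu2|v|^4$ satisfies
$$W_x=2\operatorname{Im}\big(\bar v\,(iv_t+v_{xx}-N(v))\big),\qquad W(t,-\infty)=0.$$
Either (1) or (2) therefore forces $W=0$, so the two equations are equivalent in this class. In particular, our $u$ solves (1).

Conversely, suppose $\tilde u\in C_tH^2$ solves (1) with the same data. Then $\tilde v=\mathcal G_\mu\tilde u$ solves (2), and $e^{-it\partial_x^2}\tilde v\in C^1_tH^1$. Thus $\tilde v\in Z^b_T$, and uniqueness gives $\tilde u=u$.

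For general $u_0$, let $u^{(k)}$ be the solution with data $\sum_{|n|\le k}\Box_nu_0\in H^\infty$, and let $v^{(k)}$ be the corresponding fixed point. Then $u^{(k)}\to u$ in $C_tM\subset C_tL^2$. By (7) and (5),
$$\|u^{(k)}\|_{L^4([0,T]\times\mathbb R)}^2\le\|(v^{(k)})^2\|_{L^2}\lesssim\|v^{(k)}\|_{X_2}^2\lesssim\|v^{(k)}\|_{Z^b}^2,$$
which is bounded in $k$. Hence $u\in L^4_{t,x}$ and $u^{(k)}\to u$ in $L^3_{t,x}$. So $|u^{(k)}|^2u^{(k)}\to|u|^2u$ in $L^1_{t,x}$, and $u$ solves (1) in distributions. This completes the proof of Theorem 1. ∎

For background on Bourgain spaces and the contraction argument, see [11].
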